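\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\D}{\mathcal D}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Hopf actions on quantum polynomial rings]{Finite-dimensional Hopf algebras\\ that act on no quantum polynomial ring}
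\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are finite-dimensional Hopf algebras with no inner faithful action on any quantum polynomial ring, in any number of variables. The least dimension of such a Hopf algebra is $12$.

The obstruction is a pair of congruences for characters of the Grothendieck ring. It applies to liftings of Nichols algebras of every Cartan type, and to the Drinfeld double of every finite group that is not nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group acts faithfully on a polynomial ring. A basic problem in noncommutative invariant theory is to decide which finite-dimensional Hopf algebras act in a similar way on an Artin--Schelter (AS) regular algebra, see \cite{CKWZ,K}. We consider it for the regular algebras that are closest to polynomial rings. Our setting is the following:
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
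\item $R$ is a \emph{quantum polynomial ring} \cite{KKZ1}, that is, a noetherian AS regular domain of dimension $d$ with Hilbert series $(1-t)^{-d}$. Skew polynomial rings, quantum matrix algebras and Sklyanin algebras are examples.
\item $H$ is a finite-dimensional complex Hopf algebra and $R$ is an $H$-module algebra. The action preserves the grading and is \emph{inner faithful}: no nonzero Hopf ideal of $H$ annihilates $R$.
\end{itemize}

Many Hopf algebras admit such an action, among them the Taft algebras, the Kac--Paljutkin algebra \cite{KKZ2} and the families in \cite{CKWZ,FKMW}. The negative results that we know of put conditions on $R$. Actions of semisimple Hopf algebras on commutative domains factor through groups \cite{EW1}, and there are similar theorems for generic skew polynomial rings and other quantizations \cite{CWZ,EW2}. For generalized Taft algebras, actions on quantum affine spaces and quantum matrices are studied in \cite{CG}. Since quantum polynomial rings are not classified beyond three variables, results of this kind cannot exclude all of them.

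In this article we show that it is not always possible to find $R$ for a given $H$. The argument does not depend on the number of variables or on the relations of $R$, and it does not assume a polynomial identity.

A \emph{character} of the Grothendieck ring $G_0(H)$ is a unital ring map $\varphi\colon G_0(H)\to\C$, such as $\dim$. Given a prime $p$, we call $\varphi$ a \emph{$p$-character} if it is congruent to $\dim$ modulo a prime ideal above $p$; see Definition \ref{def:p}.

\begin{maintheorem}
Let $H$ be a finite-dimensional Hopf algebra that acts inner faithfully on a quantum polynomial ring.
\begin{enumerate}[leftmargin=*]
\item If $p\neq\ell$ are primes, then $\dim$ is the only character of $G_0(H)$ that is both a $p$-character and an $\ell$-character.
\item If $H$ is a lifting $u(\D,\lambda,\mu)$ of Cartan type, then $\mu_\alpha=0$ for every positive root $\alpha$ such that the order of $g_\alpha$ is not a prime power.
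\item If $H$ is the Drinfeld double of a finite group $G$, then $G$ is nilpotent.
\end{enumerate}
Moreover, there is a Hopf algebra of dimension $12$ with no such action, while every Hopf algebra of smaller dimension has one.
\end{maintheorem}

\begin{proof}
Parts (1), (2) and (3) are Theorems \ref{thm:two-primes}, \ref{thm:liftings} and \ref{thm:double}. The last claim follows from Corollary \ref{cor:twelve} and the Appendix.
\end{proof}

The $12$-dimensional example is the lifting of a quantum line with presentation
\begin{align}\label{eqn:twelve}
g^6&=1, & gx&=-xg, & x^2&=1-g^2.
\end{align}
Its associated graded Hopf algebra and its dual both act inner faithfully on quantum planes. Thus the existence of an action is preserved neither by cocycle deformation nor by duality.

We do not settle the problem for AS regular algebras with arbitrary Hilbert series. There we obtain a necessary condition, Theorem \ref{thm:weights}. It shows, for instance, that \eqref{eqn:twelve} has no inner faithful action on an AS regular domain with Hilbert series $\prod_i(1-t^{a_i})^{-1}$, unless some $a_i$ is a multiple of $6$.

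The proof relies on the fact that the trace series of an automorphism of finite order of a regular algebra is the inverse of a polynomial whose zeros are roots of unity. This goes back to Jing and Zhang \cite{JZ}, see also \cite{KKZ1,KKZ2}. We extend it to all characters of $G_0(H)$ and then reduce the polynomial modulo two different primes.

Section \ref{sec:prelim} contains the notation and the facts that we need on actions, characters and liftings. The obstruction is established in Section \ref{sec:obstruction}. It is applied to liftings in Section \ref{sec:liftings} and to semisimple Hopf algebras in Section \ref{sec:semisimple}. The Appendix lists actions of all Hopf algebras of dimension at most $11$.

\section{Preliminaries}\label{sec:prelim}

The base field is $\C$. We write $\Zb\subset\C$ for the ring of algebraic integers, $\G_\infty$ for the group of roots of unity and $\G_{p^\infty}$ for the subgroup of those whose order is a power of $p$. Throughout, $H$ is a finite-dimensional Hopf algebra, with group of group-like elements $G(H)$.

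\subsection{Regular algebras}

Let $R=\bigoplus_{n\ge0}R_n$ be a graded algebra with $R_0=\C$ and $\dim R_n<\infty$ for all $n$. We set $R_+=\bigoplus_{n>0}R_n$ and $h_R(t)=\sum_n(\dim R_n)t^n$. We say that $R$ is \emph{admissible} if
\begin{enumerate}
\item[({\it a})] $\bigoplus_{i\ge0}\Tor_i^R(\C,\C)$ is finite-dimensional, and
\item[({\it b})] $\dim R_n$ is bounded by a polynomial in $n$.
\end{enumerate}
We include finite Gelfand--Kirillov dimension in the definition of AS regularity. Over an AS regular algebra the trivial module has a finite resolution by finitely generated free modules \cite[Proposition 3.1]{SZ}. Hence AS regular algebras, and in particular quantum polynomial rings, are admissible.

\subsection{Inner faithful actions}

An \emph{action} of $H$ on $R$ will always be a structure of $H$-module algebra such that each $R_n$ is a submodule. The next lemma is the Hopf version of Burnside's theorem \cite{Ri,PQ}.

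\begin{lem}\label{lem:burnside}
If the action is inner faithful, then every simple $H$-module is a composition factor of some $R_{n_1}\ot\cdots\ot R_{n_m}$.
\end{lem}

\begin{proof}
Let $I$ be the annihilator of $T=\bigoplus_{m\ge0}R^{\ot m}$. Then $\varepsilon(I)=0$ and $\Delta(I)$ annihilates $T\ot T$, so $\Delta(I)\subseteq I\ot H+H\ot I$. A bi-ideal of a finite-dimensional Hopf algebra is a Hopf ideal, hence $I=0$. Therefore the regular module embeds in a finite direct sum of modules $R_{n_1}\ot\cdots\ot R_{n_m}$.
\end{proof}

We shall use two criteria to check inner faithfulness in examples.
\begin{itemize}[leftmargin=*]
\item If $H$ is pointed, an action is inner faithful if and only if no nonzero skew-primitive element acts by zero \cite{AB}.
\item A right $H$-coaction gives an inner faithful action of $H^*$ if its matrix coefficients generate $H$. Indeed, Hopf ideals of $H^*$ are the annihilators of Hopf subalgebras of $H$.
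\end{itemize}

\subsection{Characters of the Grothendieck ring}

The ring $G_0(H)$ of finite-dimensional $H$-modules is free over $\Z$ on the classes of the simple modules. We write $\varphi(M)$ instead of $\varphi([M])$.

\begin{lem}\label{lem:bound}
Let $\varphi$ be a character and let $M$ be a finite-dimensional module. Then $\varphi(M)\in\Zb$ and $|\varphi(M)|\le\dim M$. If $\varphi(M)=\dim M$, then $\varphi(S)=\dim S$ for every composition factor $S$ of $M$.
\end{lem}

\begin{proof}
Integrality holds because $G_0(H)$ is finite over $\Z$. Let $c$ be the maximum of $|\varphi(S)|$ over the simple modules $S$. Then
\[
|\varphi(M)|^m=|\varphi(M^{\ot m})|\le c\,(\dim M)^m
\]
for all $m$, which gives the inequality. For the last claim, the numbers $\dim S-\operatorname{Re}\varphi(S)$ are nonnegative and add up to zero along a composition series. So they all vanish, and $|\varphi(S)|\le\dim S$ forces $\varphi(S)=\dim S$.
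\end{proof}

\begin{definition}\label{def:p}
A character $\varphi$ is a \emph{$p$-character} if there is a maximal ideal $\mathfrak p\subset\Zb$ with $p\in\mathfrak p$ and $\varphi(M)\equiv\dim M \pmod{\mathfrak p}$ for all finite-dimensional modules $M$.
\end{definition}

Recall that the kernel of the reduction map $\G_\infty\to(\Zb/\mathfrak p)^\times$ is $\G_{p^\infty}$.

\begin{exa}\label{exa:grouplike}
Each $z\in G(H)$ defines a character $\varphi_z(M)=\tr(z|_M)$. The regular module shows that $\varphi_z\neq\dim$ if $z\ne1$. If $\ord z$ is a power of $p$, then $\varphi_z$ is a $p$-character. For a group algebra the converse holds, by a classical result of Brauer. We shall see that it fails for other Hopf algebras.
\end{exa}

\subsection{Liftings of Cartan type}\label{sec:cartan}

Let $\D=(\Gamma,(g_i),(\chi_i),(a_{ij}))$ be a datum of finite Cartan type over a finite abelian group $\Gamma$. As in \cite{AS}, the orders of the $\chi_i(g_i)$ are odd, and prime to $3$ in components of type $G_2$. Let $u(\D,\lambda,\mu)$ be the lifting with linking parameters $\lambda$ and root vector parameters $\mu$.

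To each positive root $\alpha$ there correspond $g_\alpha\in\Gamma$, $\chi_\alpha\in\widehat\Gamma$ and a root vector $a_\alpha\in u(\D,\lambda,\mu)$. We use the following facts from \cite[\S\S2--4]{AS}.
\begin{enumerate}
\item[(L1)] $g_\alpha a_\alpha=\chi_\alpha(g_\alpha)\,a_\alpha g_\alpha$. The order $N_\alpha>1$ of $\chi_\alpha(g_\alpha)$ depends only on the connected component of $\alpha$.
\item[(L2)] If $\mu_\alpha\ne0$, then $g_\alpha^{N_\alpha}$ is central and different from $1$.
\item[(L3)] The element $u_\alpha:=a_\alpha^{N_\alpha}$ is central and lies in $\C\Gamma$. The difference $u_\alpha-\mu_\alpha(1-g_\alpha^{N_\alpha})$ belongs to the ideal of $\C\Gamma$ generated by the $u_\beta$ with $\beta$ of smaller height in the same component.
\end{enumerate}
Property (L3) comes from the coproducts of the powers of root vectors; see also \cite[\S3]{GJ}.

\section{The obstruction}\label{sec:obstruction}

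In this section $R$ is an admissible algebra with an action of $H$.

\subsection{Trace series}

The reduced bar complex $(R_+^{\ot i})_{i\ge0}$ is a complex of graded $H$-modules, because the multiplication of $R$ is $H$-linear. Hence its homology groups $\Tor_i^R(\C,\C)$ are graded $H$-modules. By ({\it a}), the sum
\[
P(t)=\sum_{i,n\ge0}(-1)^i\,[\Tor_i^R(\C,\C)_n]\,t^n
\]
is a polynomial with coefficients in $G_0(H)$ and constant term $1$. For each character $\varphi$, we write $P_\varphi(t)\in\Zb[t]$ for its image.

\begin{pro}\label{pro:cyclotomic}
Let $\varphi$ be a character. Then
\begin{equation}\label{eqn:trace}
\sum_{n\ge0}\varphi(R_n)\,t^n=\frac1{P_\varphi(t)},
\end{equation}
and $P_\varphi(t)=\prod_j(1-\zeta_jt)$ for some $\zeta_j\in\G_\infty$.
\end{pro}

\begin{proof}
Set $r(t)=\sum_{n>0}[R_n]t^n\in G_0(H)[[t]]$. The bar complex is finite-dimensional in each internal degree. Taking Euler characteristics we get
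\[
P(t)=\sum_{i\ge0}(-1)^ir(t)^i=(1+r(t))^{-1},
\]
and \eqref{eqn:trace} follows.

Write $P_\varphi(t)=\prod_j(1-\zeta_jt)$ with $\zeta_j\neq0$. The reversed polynomial is monic over $\Zb$, so $\zeta_j\in\Zb$. Let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Then $\sigma\varphi$ is also a character. By Lemma \ref{lem:bound} and ({\it b}), the series \eqref{eqn:trace} for $\sigma\varphi$ converges when $|t|<1$. Thus $P_{\sigma\varphi}=\prod_j(1-\sigma(\zeta_j)t)$ has no zero in the open unit disc, that is, $|\sigma(\zeta_j)|\le1$. As $\sigma$ is arbitrary, each $\zeta_j$ is a root of unity by Kronecker's theorem.
\end{proof}

\subsection{Quantum polynomial rings}

The following result is slightly stronger than part (1) of the Main Theorem, as $R$ need not be noetherian, Gorenstein or a domain.

\begin{theorem}\label{thm:two-primes}
Assume that $h_R(t)=(1-t)^{-d}$ and that the action is inner faithful. If $\varphi$ is a $p$-character and an $\ell$-character for primes $p\ne\ell$, then $\varphi=\dim$.
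\end{theorem}

\begin{proof}
We have $P_{\dim}=(1-t)^d$. Write $P_\varphi=\prod_{j=1}^e(1-\zeta_jt)$ as in Proposition \ref{pro:cyclotomic} and let $\mathfrak p$ be as in Definition \ref{def:p}. Then
\[
\prod_{j=1}^e(1-\zeta_jt)\equiv(1-t)^d \pmod{\mathfrak p}.
\]
The $\zeta_j$ are units, so $e=d$ and $\zeta_j\equiv1\pmod{\mathfrak p}$ for all $j$. Hence $\zeta_j\in\G_{p^\infty}$. Likewise $\zeta_j\in\G_{\ell^\infty}$, so that $\zeta_j=1$ and $P_\varphi=P_{\dim}$.

By \eqref{eqn:trace}, $\varphi$ agrees with $\dim$ on each $R_n$, and therefore on each $R_{n_1}\ot\cdots\ot R_{n_m}$. By Lemmas \ref{lem:burnside} and \ref{lem:bound}, they agree on all simple modules.
\end{proof}

Most of our examples arise from group-like elements of the following kind.

\begin{definition}\label{def:type}
Let $p\ne\ell$ be primes. An element $z\in G(H)$ is \emph{of type $(p,\ell)$} if it has order $\ell$ and, in every finite-dimensional $H$-module, the eigenspaces of $z$ with eigenvalue different from $1$ have dimension divisible by $p$.
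\end{definition}

\begin{cor}\label{cor:type}
If $z\in G(H)$ is of type $(p,\ell)$, then $\varphi_z$ is a $p$-character and an $\ell$-character. Hence $H$ has no inner faithful action on a quantum polynomial ring.
\end{cor}

\begin{proof}
Let $M^{(\omega)}$ be the $\omega$-eigenspace of $z$ in a module $M$. Then
\[
\varphi_z(M)-\dim M=\sum_{\omega\neq1}(\omega-1)\dim M^{(\omega)}\in p\,\Zb .
\]
Now apply Example \ref{exa:grouplike} and Theorem \ref{thm:two-primes}.
\end{proof}

\subsection{Other Hilbert series}

\begin{theorem}\label{thm:weights}
Assume that $H$ has a group-like element $z$ of type $(p,\ell)$ and acts inner faithfully on an admissible domain $R$. Then $h_R(t)$ has a pole at a root of unity of order $p^a\ell^b$, with $a,b\ge1$. In particular, if $h_R(t)=\prod_i(1-t^{a_i})^{-1}$, then $p\ell$ divides some $a_i$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:cyclotomic}, there is a finitely supported function $m\colon\G_\infty\to\Z$ such that
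\[
P_{\varphi_z}(t)/P_{\dim}(t)=\prod_{\zeta\in\G_\infty}(1-\zeta t)^{m(\zeta)}.
\]
By Corollary \ref{cor:type}, the two polynomials are congruent modulo a prime above $p$ and modulo a prime above $\ell$. Counting multiplicities in the residue fields gives
\begin{equation}\label{eqn:cosets}
\sum_{\xi\in\G_{p^\infty}}m(\zeta\xi)=0=\sum_{\eta\in\G_{\ell^\infty}}m(\zeta\eta),\qquad\zeta\in\G_\infty.
\end{equation}

We claim that $m(1)<0$. The element $z-1$ generates a nonzero Hopf ideal, so $z$ acts nontrivially on $R$. Since $R$ is a domain and $\ell$ is prime, every $\ell$-th root of unity $\omega$ is an eigenvalue. Let $h_\omega(t)$ be the Hilbert series of $R^{(\omega)}$. Choose a nonzero homogeneous element in each eigenspace and let $s$ bound their degrees. Multiplication by these elements is injective, whence
\[
t^sh_1(t)\le h_\omega(t)\le t^{-s}h_1(t),\qquad 0<t<1.
\]
So $h_\omega/h_1\to1$ as $t\to1^-$, and by \eqref{eqn:trace},
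\[
\frac{P_{\dim}(t)}{P_{\varphi_z}(t)}=\frac{\sum_\omega\omega\,h_\omega(t)}{\sum_\omega h_\omega(t)}\longrightarrow\frac1\ell\sum_\omega\omega=0 .
\]
This proves the claim.

Let $\xi$ run over $\G_{p^\infty}\setminus\{1\}$ and $\eta$ over $\G_{\ell^\infty}\setminus\{1\}$. Using \eqref{eqn:cosets} twice, we obtain
\[
\sum_{\xi,\eta}m(\xi\eta)=-\sum_\eta m(\eta)=m(1)<0.
\]
Hence $m(\xi\eta)<0$ for some pair, and $1-\xi\eta\,t$ divides $P_{\dim}=1/h_R$.
\end{proof}

\section{Liftings}\label{sec:liftings}

\subsection{A single deformed relation}

\begin{lem}\label{lem:det}
Let $A,B$ be invertible operators on a finite-dimensional space $M$ with $AB=qBA$, where $q$ has order $N$. Then $N$ divides $\dim M$.
\end{lem}

\begin{proof}
Taking determinants gives $q^{\dim M}=1$.
\end{proof}

\begin{pro}\label{pro:single}
Let $q$ be a root of unity of order $N>1$. Suppose that $g\in G(H)$, $a\in H$ and $\mu\in\C$ satisfy
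\[
ga=q\,ag,\qquad a^N=\mu(1-g^N)\neq0.
\]
If $\ord g$ is not a prime power, then some power of $g^N$ is of type $(p,\ell)$, for suitable $p$ and $\ell$.
\end{pro}

\begin{proof}
As $a\neq0$, we have $N\mid\ord g$. Thus $\ord g=N\cdot\ord(g^N)$, and both factors exceed $1$. Their product is not a prime power, so there are primes $p\neq\ell$ with $p\mid N$ and $\ell\mid\ord(g^N)$. Let $z$ be a power of $g^N$ of order $\ell$.

Let $M$ be a finite-dimensional module and let $\omega\ne1$. The space $M^{(\omega)}$ is stable under $g$ and $a$, since both commute with $z$. A vector fixed by $g^N$ is fixed by $z$. So $1-g^N$ is invertible on $M^{(\omega)}$, and hence so is $a$. By Lemma \ref{lem:det}, $N$ divides $\dim M^{(\omega)}$.
\end{proof}

\subsection{Rank one}\label{sec:rank-one}

Let $q$ have order $N>1$ and let $N\mid n$. For $\mu\in\{0,1\}$, let $H(n,q,\mu)$ be the Hopf algebra of dimension $nN$ generated by a group-like element $g$ and an element $x$, with
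\[
g^n=1,\quad gx=q\,xg,\quad x^N=\mu(1-g^N),\quad \Delta(x)=x\ot1+g\ot x,
\]
see \cite{Ra}. Then $H(n,q,1)$ is a cocycle deformation of its associated graded Hopf algebra $H(n,q,0)$ \cite{Ma}.

\begin{cor}\label{cor:twelve}
If $n>N$ and $n$ is not a prime power, then $H(n,q,1)$ has no inner faithful action on a quantum polynomial ring. This applies to the $12$-dimensional algebra $H(6,-1,1)$ in \eqref{eqn:twelve}.
\end{cor}

\begin{proof}
Combine Proposition \ref{pro:single} with Corollary \ref{cor:type}.
\end{proof}

The next examples show that the deformed relation and the condition on $n$ both matter.

\begin{exa}\label{exa:actions}
The following actions on quantum planes are inner faithful.
\begin{enumerate}[leftmargin=*]
\item Let $\zeta$ have order $n$. Then $H(n,q,0)$ acts on $\C\langle u,v\rangle/(uv-\zeta vu)$ by
\[
g\cdot u=\zeta u,\qquad g\cdot v=q^{-1}\zeta v,\qquad x\cdot u=0,\qquad x\cdot v=u.
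\]
\item $H(n,q,\mu)^*$ acts on $\C\langle u,v\rangle/(uv-qvu)$ through the coaction
\[
u\mapsto u\ot g,\qquad v\mapsto v\ot1+u\ot x.
\]
\item Let $i^2=-1$. Then $H(4,-1,1)$ acts on $\C\langle u,v\rangle/(vu+iuv)$ by
\[
g\cdot u=iu,\qquad g\cdot v=-iv,\qquad x\cdot u=2v,\qquad x\cdot v=u.
\]
\end{enumerate}
In each case $V=\C u\oplus\C v$ is a module and the relation spans a submodule of $V\ot V$. For instance, in (3) we have $x\cdot(uv)=2v^2+iu^2$ and $x\cdot(vu)=u^2-2iv^2$.
\end{exa}

\subsection{Cartan type}

We keep the notation of \S\ref{sec:cartan}.

\begin{theorem}\label{thm:liftings}
Let $\alpha$ be a positive root such that $\mu_\alpha\ne0$ and $\ord g_\alpha$ is not a prime power. Then $u(\D,\lambda,\mu)$ has a group-like element of type $(p,\ell)$ for some $p$ and $\ell$. In particular, it has no inner faithful action on a quantum polynomial ring.
\end{theorem}

\begin{proof}
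Set $N=N_\alpha$. By (L1) and (L2), $\ord g_\alpha=N\cdot\ord(g_\alpha^N)$ with both factors greater than $1$. Choose primes $p\neq\ell$ with $p\mid N$ and $\ell\mid\ord(g_\alpha^N)$. Let $z$ be a power of $g_\alpha^N$ of order $\ell$; it is central.

Let $M$ be a finite-dimensional module and let $\omega\neq1$. The elements $u_\beta$ are central and act semisimply, by (L3). So $M^{(\omega)}$ is a direct sum of nonzero submodules $M'$ on which each $u_\beta$ acts by a scalar.

Suppose that $u_\beta M'=0$ for all $\beta$ in the component of $\alpha$. Then (L3) gives $\mu_\alpha(1-g_\alpha^N)M'=0$. Hence $z$ acts trivially on $M'$, a contradiction. Therefore $a_\beta$ is invertible on $M'$ for some $\beta$ in that component. By (L1) and Lemma \ref{lem:det}, $N_\beta=N$ divides $\dim M'$. Thus $p$ divides $\dim M^{(\omega)}$ and $z$ is of type $(p,\ell)$. Corollary \ref{cor:type} completes the proof.
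\end{proof}

\begin{exa}
Fix a finite irreducible root system of rank $\theta$, normalized so that short roots have squared length $2$. Let $q$ have order $N>1$ prime to $6$ and let $\ell\nmid N$ be a prime. Take $\Gamma=(\Z/N\ell)^\theta$, with basis $g_1,\dots,g_\theta$, and $\chi_j(g_i)=q^{(\alpha_i,\alpha_j)}$. Every $g_\alpha$ has order $N\ell$ and $\chi_\alpha^N=\varepsilon$, so the parameters $\mu_\alpha$ are arbitrary. Theorem \ref{thm:liftings} applies to $u(\D,0,\mu)$ for all $\mu\neq0$.
\end{exa}

\begin{rem}
Proposition \ref{pro:single} also covers orders that are excluded in \cite{AS}. Consider a finite-dimensional lifting of type $G_2$ in which the quantum Serre relations hold, as presented in \cite[\S4.1]{GJ}. Among the roots with $\mu_\alpha\neq0$, choose one such that $N_\alpha\alpha$ has least height. Its relation reads $a_\alpha^{N_\alpha}=\mu_\alpha(1-g_\alpha^{N_\alpha})$. Hence an inner faithful action on a quantum polynomial ring can exist only if $\ord g_\alpha$ is a prime power.
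\end{rem}

\section{Semisimple Hopf algebras}\label{sec:semisimple}

\subsection{Drinfeld doubles}

Let $G$ be a finite group. Each irreducible character $\chi$ of $G$ defines a central character $\omega_\chi\colon Z(\Z G)\to\Zb$. Recall that $\chi$ lies in the principal $p$-block if and only if $\omega_\chi\equiv\omega_1$ modulo a prime above $p$ \cite[Chapter 3]{N}. We need the following criterion of Bessenrodt and Zhang, which depends on the classification of finite simple groups.

\begin{theorem}[\cite{BZ}]\label{thm:BZ}
The group $G$ is nilpotent if and only if, for all primes $p\neq\ell$, the trivial character is the only irreducible character that lies in both the principal $p$-block and the principal $\ell$-block.\qed
\end{theorem}

\begin{theorem}\label{thm:double}
If $D(G)$ acts inner faithfully on a quantum polynomial ring, then $G$ is nilpotent.
\end{theorem}

\begin{proof}
A $D(G)$-module is a Yetter--Drinfeld module $M=\bigoplus_{g\in G}M_g$. The assignment $M\mapsto\sum_g(\dim M_g)\,g$ defines a ring map
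\[
\delta\colon G_0(D(G))\to Z(\Z G).
\]
It is surjective, since the span of a conjugacy class is sent to the class sum. Also $\omega_1\delta=\dim$.

Let $\chi$ belong to the principal blocks for two primes $p\ne\ell$. Then $\omega_\chi\delta$ is a $p$-character and an $\ell$-character. By Theorem \ref{thm:two-primes} it equals $\omega_1\delta$. So $\omega_\chi=\omega_1$ and $\chi$ is trivial. We conclude by Theorem \ref{thm:BZ}.
\end{proof}

\begin{exa}
For $G=S_3$ no block theory is needed. The trivial and the sign characters take the values $(1,3,2)$ and $(1,-3,2)$ on the class sums, and these are congruent modulo $6$.
\end{exa}

\subsection{Dimension $2p^2$}

Let $p$ be an odd prime. By \cite{T}, there is a semisimple Hopf algebra $K_p$ of dimension $2p^2$ with Tambara--Yamagami fusion rules. It has $p^2$ one-dimensional modules and one further simple module $X$, of dimension $p$, and $X\ot X$ is the sum of the one-dimensional ones.

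\begin{pro}
The Hopf algebra $K_p$ has a group-like element of type $(p,2)$. Hence it has no inner faithful action on a quantum polynomial ring.
\end{pro}

\begin{proof}
Let $z$ be the central element that acts by $-1$ on $X$ and by $1$ on the other simple modules. The fusion rules show that $\Delta(z)=z\ot z$. In any module, the $(-1)$-eigenspace of $z$ is a direct sum of copies of $X$.
\end{proof}

In particular, there is a semisimple example of dimension $18$.

\section*{Appendix}

We check that every Hopf algebra of dimension at most $11$ acts inner faithfully on a quantum polynomial ring. We follow the classification in \cite{St}.

\begin{itemize}[leftmargin=*]
\item A group algebra acts on the symmetric algebra of a faithful representation. This also covers the duals of abelian group algebras.

\item Each nonabelian group $G$ of order $6$, $8$ or $10$ is generated by two elements $a,b$ with $a^2=b^2$. Setting $\deg u=a$ and $\deg v=b$ defines a $G$-grading, that is, an action of $\C^G$, on $\C\langle u,v\rangle/(u^2-v^2)$. This algebra is a quantum plane, as $u+v$ and $u-v$ anticommute.

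\item The Kac--Paljutkin algebra acts inner faithfully on a quantum plane by \cite[\S7]{KKZ2}.

\item Example \ref{exa:actions} covers the Taft algebras of dimensions $4$ and $9$, and the algebras $H(4,-1,0)$, $H(4,-1,1)$ and $H(4,-1,1)^*$.

\item The algebra $H(2,-1,0)\ot\C[\Z/2]$ acts on $R[w]$. Here $R$ is the plane in Example \ref{exa:actions}\,(1) and $\Z/2$ changes the sign of $w$.

\item Consider the Hopf algebra with $h$ group-like, $h^4=1$, $hx=ixh$, $x^2=0$ and $\Delta(x)=x\ot1+h^2\ot x$. It acts on $\C\langle u,v\rangle/(uv+vu)$ by
\[
h\cdot u=iu,\qquad h\cdot v=v,\qquad x\cdot u=0,\qquad x\cdot v=u.
\]

\item The last case is the bosonization $\Lambda(x_1,x_2)\#\C\langle g\rangle$, with $g^2=1$ and $\Delta(x_j)=x_j\ot1+g\ot x_j$. Take the skew polynomial ring on $u,v_1,v_2$ with $u$ central and $v_1v_2=-v_2v_1$. The action is
\[
g\cdot u=u,\qquad g\cdot v_k=-v_k,\qquad x_j\cdot u=0,\qquad x_j\cdot v_k=\delta_{jk}u.
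\]
\end{itemize}

The explicit actions above are inner faithful by the criteria stated after Lemma \ref{lem:burnside}.

\begin{thebibliography}{FKMW}

\bibitem[AB]{AB} N. Andruskiewitsch, J. Bichon, \emph{Examples of inner linear Hopf algebras}, Rev. Un. Mat. Argentina \textbf{51} (2010), 7--18.

\bibitem[AS]{AS} N. Andruskiewitsch, H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. \textbf{171} (2010), 375--417.

\bibitem[BZ]{BZ} C. Bessenrodt, J. Zhang, \emph{Block separations and inclusions}, Adv. Math. \textbf{218} (2008), 485--495.

\bibitem[CKWZ]{CKWZ} K. Chan, E. Kirkman, C. Walton, J. J. Zhang, \emph{Quantum binary polyhedral groups and their actions on quantum planes}, J. Reine Angew. Math. \textbf{719} (2016), 211--252.

\bibitem[CWZ]{CWZ} K. Chan, C. Walton, J. J. Zhang, \emph{Hopf actions and Nakayama automorphisms}, J. Algebra \textbf{409} (2014), 26--53.

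\bibitem[CG]{CG} Z. Cline, J. Gaddis, \emph{Actions of quantum linear spaces on quantum algebras}, J. Algebra \textbf{556} (2020), 246--286.

\bibitem[EW1]{EW1} P. Etingof, C. Walton, \emph{Semisimple Hopf actions on commutative domains}, Adv. Math. \textbf{251} (2014), 47--61.

\bibitem[EW2]{EW2} P. Etingof, C. Walton, \emph{Finite dimensional Hopf actions on algebraic quantizations}, Algebra Number Theory \textbf{10} (2016), 2287--2310.

\bibitem[FKMW]{FKMW} L. Ferraro, E. Kirkman, W. F. Moore, R. Won, \emph{Three infinite families of reflection Hopf algebras}, J. Pure Appl. Algebra \textbf{224} (2020), 106315.

\bibitem[GJ]{GJ} A. Garc\'ia Iglesias, J. M. Jury Giraldi, \emph{Liftings of Nichols algebras of diagonal type III. Cartan type $G_2$}, J. Algebra \textbf{478} (2017), 506--568.

\bibitem[JZ]{JZ} N. Jing, J. J. Zhang, \emph{On the trace of graded automorphisms}, J. Algebra \textbf{189} (1997), 353--376.

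\bibitem[K]{K} E. Kirkman, \emph{Invariant theory of Artin--Schelter regular algebras: a survey}, Contemp. Math. \textbf{673} (2016), 25--50.

\bibitem[KKZ1]{KKZ1} E. Kirkman, J. Kuzmanovich, J. J. Zhang, \emph{Rigidity of graded regular algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6331--6369.

\bibitem[KKZ2]{KKZ2} E. Kirkman, J. Kuzmanovich, J. J. Zhang, \emph{Gorenstein subrings of invariants under Hopf algebra actions}, J. Algebra \textbf{322} (2009), 3640--3669.

\bibitem[Ma]{Ma} A. Masuoka, \emph{Defending the negated Kaplansky conjecture}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3185--3192.

\bibitem[N]{N} G. Navarro, \emph{Characters and blocks of finite groups}, London Math. Soc. Lecture Note Ser. \textbf{250}, Cambridge Univ. Press, 1998.

\bibitem[PQ]{PQ} D. S. Passman, D. Quinn, \emph{Burnside's theorem for Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 327--333.

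\bibitem[Ra]{Ra} D. E. Radford, \emph{On the coradical of a finite-dimensional Hopf algebra}, Proc. Amer. Math. Soc. \textbf{53} (1975), 9--15.

\bibitem[Ri]{Ri} M. A. Rieffel, \emph{Burnside's theorem for representations of Hopf algebras}, J. Algebra \textbf{6} (1967), 123--130.

\bibitem[St]{St} D. \c{S}tefan, \emph{Hopf algebras of low dimension}, J. Algebra \textbf{211} (1999), 343--361.

\bibitem[SZ]{SZ} D. R. Stephenson, J. J. Zhang, \emph{Growth of graded noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem[T]{T} D. Tambara, \emph{Representations of tensor categories with fusion rules of self-duality for abelian groups}, Israel J. Math. \textbf{118} (2000), 29--60.

\end{thebibliography}

\end{document}
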